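\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\scal}{scal}

\begin{document}

\title{Self-dual diffusions and L\'evy areas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical semi-static hedges of barrier options rest on conditional symmetry or, for positive prices, on quasi self-duality. In a complete market with one asset, conditional symmetry leaves only Gaussian models. We determine, in every dimension, all elliptic diffusions with either property, under the usual Lipschitz and growth conditions. They are the Brownian motions augmented by L\'evy areas, that is, the Brownian motions on nilpotent groups of step at most two. Non-Gaussian models exist precisely when there are three or more assets. In the conditionally symmetric case every basket turns out to be an Ocone martingale.
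\end{abstract}

\section{Introduction}

Put-call symmetry allows a trader to exchange a put for calls at no cost when the underlying reaches a barrier. This is how barrier options are hedged semi-statically, see Carr and Lee~\cite{CL}. The model property behind it is conditional symmetry of the returns, or self-duality of the price. Tehranchi~\cite{T} showed that the two correspond under stochastic exponentiation, and asked whether conditionally symmetric martingales are Ocone martingales, i.e.\ independent time changes of Brownian motion. Rheinl\"ander and Schmutz~\cite{RS} described the structure of quasi self-dual processes. They also proved that, under an integrability condition, a conditionally symmetric martingale with the predictable representation property (PRP) is Gaussian. With one asset, a symmetric model is therefore either incomplete or has a flat smile.

Which complete models are symmetric when there are several assets? Multivariate symmetries have been studied for distributions and L\'evy processes in~\cite{MS1,MS2}, and for Brownian motion in~\cite{IT}. Symmetries of one-dimensional diffusions appear in~\cite{CL,CFR}. We know of no classification that allows state-dependent volatilities and correlations.

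We give such a classification for time-homogeneous elliptic diffusions in any dimension. The Gaussian conclusion of~\cite{RS} persists for two assets and fails for three. By Theorem~\ref{main}, a diffusion is conditionally symmetric if and only if it solves
\[
dX_t=dB_t+\omega(X_t,dB_t),
\]
where $B$ is a Brownian motion and $\omega$ is an antisymmetric bilinear map with $\omega(\omega(u,v),w)=0$. Quasi self-duality of any order only adds a constant drift to $B$. Thus symmetry of the increments forces a nilpotent group structure on the state space, and L\'evy's area is the only possible source of a smile. It follows that Tehranchi's question has a positive answer for all baskets in such a market. For a characterisation of Ocone martingales by a symmetry of the whole path, see~\cite{DEY} together with the recent theorem of Ling~\cite{L}.

The processes which occur are classical, see~\cite{Ga}, and L\'evy's area is known to be an Ocone martingale~\cite{VY}. What is new is that there are no others. Our proof has two relatives in geometry. Killing tensors arise in the study of metrics for which all hyperplanes or equators are minimal~\cite{Ha,AMN}, and Gordon~\cite{Go} showed that nilmanifolds whose geodesics are orbits have step at most two. We do not use these results.

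\section{Definitions and first properties}

Fix a horizon $T>0$. Throughout, $X$ is a non-explosive diffusion in $\R^d$ with deterministic starting point and generator
\[
\frac12\sum_{i,j}a^{ij}(x)\,\partial_i\partial_j+\sum_i b^i(x)\,\partial_i .
\]
We make the following standing assumption.
\begin{description}
\item[(A)] The coefficients $a$ and $b$ are locally Lipschitz, each $a(x)$ is symmetric and positive definite, and $\|a(x)\|\le C(1+|x|^2)$.
\end{description}
The augmented filtration $(\cF_t)$ of $X$ is then Brownian, and the martingale part of $X$ has the PRP. Exponentials and quotients of vectors are taken componentwise, and $s^\alpha=\prod_i s_i^{\alpha_i}$. The next definition extends those of~\cite{RS} to $d$ dimensions.

\begin{definition}
The process $S=e^X$ is \textbf{quasi self-dual} of order $\alpha\in\R^d$ if
\begin{equation}\label{qsd}
E\left[\left.f\left(\frac{S_T}{S_\tau}\right)\right|\cF_\tau\right]
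=E\left[\left.\left(\frac{S_T}{S_\tau}\right)^{\alpha}f\left(\frac{S_\tau}{S_T}\right)\right|\cF_\tau\right]
\end{equation}
for all stopping times $\tau\le T$ and all Borel functions $f\ge0$. If this holds with $\alpha=0$, then $X$ is called \textbf{conditionally symmetric}.
\end{definition}

Put $\beta=\alpha/2$. Taking $f(e^v)=e^{\beta\cdot v}h(v)$ shows that~(\ref{qsd}) is equivalent to the invariance of the measure
\begin{equation}\label{half}
e^{\beta\cdot v}\,P(X_T-X_\tau\in dv\mid\cF_\tau)
\end{equation}
under $v\mapsto-v$. By the Cram\'er--Wold device, $X$ is conditionally symmetric if and only if every basket $\xi\cdot X$, $\xi\in\R^d$, is.

\begin{definition}
An \textbf{area form} is an antisymmetric bilinear map $\omega:\R^d\times\R^d\to\R^d$ such that $\omega(\omega(u,v),w)=0$ for all $u,v,w$. We write $\omega_x$ for the matrix of $\omega(x,\cdot)$. Let $Z$ be a Brownian motion with constant drift, positive definite covariance matrix $\Sigma$ and $Z_0=0$. The solution of $dX=dZ+\omega(X,dZ)$, namely
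\begin{equation}\label{area}
X_t=X_0+Z_t+\omega(X_0,Z_t)+\int_0^t\omega(Z_s,dZ_s),
\end{equation}
is the \textbf{area process} driven by $Z$.
\end{definition}

The components of the integral in~(\ref{area}) are linear combinations of the L\'evy areas of $Z$. The product $x*y=x+y+\omega(x,y)$ makes $\R^d$ a nilpotent group of step at most two, on which $X$ is a left-invariant Brownian motion. We have $\omega_x\omega_y=0$, and the diffusion matrix of $X$ is
\begin{equation}\label{matrix}
a(x)=(I+\omega_x)\,\Sigma\,(I+\omega_x)^\top .
\end{equation}
In particular (A) holds.

\begin{proposition}\label{sufficient}
Suppose that $\alpha\cdot\omega(u,v)=0$ for all $u,v$ and that $Z$ has drift $-\frac12\Sigma\alpha$. Then the exponential of the area process~(\ref{area}) is quasi self-dual of order $\alpha$.
\end{proposition}

\begin{proof}
Let first $\alpha=0$. With $Z'_s=Z_{\tau+s}-Z_\tau$ we have
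\[
X_{\tau+t}-X_\tau=(I+\omega_{X_\tau})\Big(Z'_t+\int_0^t\omega(Z'_s,dZ'_s)\Big).
\]
The expression in the large parentheses is a limit in probability of sums $\sum_i\Delta_i+\sum_{i<j}\omega(\Delta_i,\Delta_j)$, where $\Delta_1,\dots,\Delta_n$ are the increments of $Z'$ over a uniform partition of $[0,t]$. Replacing $\Delta_i$ by $-\Delta_{n+1-i}$ preserves their joint law and changes the sign of the sum. Since $Z'$ is independent of $\cF_\tau$, we may take $t=T-\tau$, and $X$ is conditionally symmetric.

In general $\beta\cdot(X_t-X_0)=\beta\cdot Z_t$. The martingale $\exp(\beta\cdot Z_t+\frac t2\beta^\top\Sigma\beta)$ defines a measure under which $Z$ has no drift. By Bayes' formula, (\ref{half}) is an $\cF_\tau$-measurable multiple of the conditional law of $X_T-X_\tau$ under this measure, which is symmetric by the first part.
\end{proof}

We shall need the following consequence of Tehranchi's characterisation~\cite{T}. Here $[M]$ is the matrix of quadratic covariations.

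\begin{lemma}[Tehranchi]\label{mixture}
Let $M$ be an $\R^d$-valued local martingale in a Brownian filtration, with $M_0=0$. Fix $t$, and suppose that $M_t-M_s$ has a symmetric conditional law given $\cF_s$ for every $s\le t$. Then $M_t$ has the law of $[M]_t^{1/2}\zeta$, where $\zeta$ is an independent standard normal vector.
\end{lemma}

\begin{proof}
Let $Y=\xi\cdot M$ and $\phi_s=e^{-iY_s}E[e^{iY_t}|\cF_s]$. This is a bounded continuous semimartingale, and it is real by symmetry. Since $e^{iY}\phi$ is a martingale, It\^o's formula shows that
\[
d\phi-\tfrac12\phi\,d[Y]+i\,(\phi\,dY+d[\phi,Y])
\]
is the differential of a local martingale, and so is its real part. Hence $\phi\,e^{-[Y]/2}$ is a bounded martingale, and $E[e^{iY_t}]=E[e^{-[Y]_t/2}]$ for every $\xi$.
\end{proof}

\section{Killing metrics}

The inverse of the diffusion matrix of a quasi self-dual model will turn out to be a Riemannian metric in which all straight lines have constant speed. This section studies such metrics and involves no probability. Symmetric matrices are identified with bilinear forms.

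\begin{definition}
A \textbf{Killing tensor} is a continuous map $x\mapsto\gamma_x$ from $\R^d$ to the symmetric matrices such that
\begin{equation}\label{killing}
\gamma_{x+sv}(v,v)=\gamma_x(v,v)\qquad\text{for all }x,v\in\R^d,\ s\in\R .
\end{equation}
A \textbf{Killing metric} is a Killing tensor which is positive definite everywhere.
\end{definition}

In the sense of distributions, (\ref{killing}) reads
\begin{equation}\label{cyclic}
\partial_i\gamma_{jk}+\partial_j\gamma_{ki}+\partial_k\gamma_{ij}=0 .
\end{equation}
It gives $\partial_u^3\gamma(v,v)=-2\partial_u^2\partial_v\gamma(u,v)=\partial_u\partial_v^2\gamma(u,u)=0$. We recover the classical fact that Killing tensors are polynomials of degree at most two. They form a finite-dimensional space, on which the invertible affine maps $\Phi(x)=y+Ax$ act by $(\Phi^*\gamma)_x=A^\top\gamma_{\Phi(x)}A$. If $\Phi^*g=g$, we call $\Phi$ an affine isometry of $g$.

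For a Killing metric $g$ we put
\[
a=g^{-1},\qquad \rho=\sqrt{\det g},\qquad \cL=\frac12\sum_{i,j}a^{ij}\partial_i\partial_j,\qquad W=\frac{\cL\rho}{\rho},
\]
and define $\sigma,\theta\ge0$ by
\[
\sigma^2=\sum_{k,l}a^{kl}\tr(a\,\partial_kg\;a\,\partial_lg),\qquad
\theta^2=\sum_{k,l}a^{kl}\tr(a\,\partial_kg)\tr(a\,\partial_lg).
\]
Thus $\sigma$ is the norm of the tensor $\partial g$ with respect to $g$, and $\theta^2\le d\sigma^2$. The functions $W$, $\sigma^2$, $\theta^2$ and $\tr(a\gamma)$ are composed with $\Phi$ when $(g,\gamma)$ is replaced by $\Phi^*(g,\gamma)$. They are divided by $\kappa$ when $g$ alone is multiplied by a constant $\kappa>0$.

By~(\ref{killing}), the segment from $0$ to $x$ has length $|x|_0=g_0(x,x)^{1/2}$. If $\sigma\le K$ on this segment, then $|\frac{d}{ds}g_{sx}(w,w)|\le K|x|_0\,g_{sx}(w,w)$ for $0\le s\le1$, so that
\begin{equation}\label{compare}
e^{-K|x|_0}g_0\le g_x\le e^{K|x|_0}g_0 .
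\end{equation}
In particular, the Killing metrics with $g_0=I$ and $\sigma\le K$ form a compact set.

\begin{lemma}\label{identities}
For a Killing metric $g$ with scalar curvature $\scal$,
\begin{align}
\cL f&=\tfrac12\,\rho\,\operatorname{div}(\rho^{-1}a\nabla f),\label{divergence}\\
\scal&=-6W-\tfrac12\sigma^2-\tfrac14\theta^2.\label{curvature}
\end{align}
\end{lemma}

\begin{proof}
Contracting~(\ref{cyclic}) with $a$ gives $\sum_{i,k}a^{ik}\partial_ig_{kl}=-\partial_l\log\rho$. Hence $\sum_i\partial_ia^{ij}=\sum_la^{jl}\partial_l\log\rho$, which is~(\ref{divergence}).

For~(\ref{curvature}) we may work at a point where $g=I$. Put $r=\sum_{i,j}\partial_i^2g_{jj}$. By~(\ref{cyclic}), $\sum_{i,j}\partial_i\partial_jg_{ij}=-r/2$, and the Christoffel symbols at this point are $\Gamma^k_{ij}=-\partial_kg_{ij}$. Therefore
\[
\scal=\sum_{i,j}(\partial_i\partial_jg_{ij}-\partial_i^2g_{jj})+\sum_{i,j,k}(\Gamma^k_{ij})^2-\sum_k\Big(\sum_i\Gamma^k_{ii}\Big)^2=-\tfrac32r+\sigma^2-\theta^2 .
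\]
Differentiating $\rho=\exp(\frac12\log\det g)$ twice gives $W=\frac14(r-\sigma^2)+\frac18\theta^2$. Now eliminate $r$.
\end{proof}

\begin{lemma}\label{eigenvalues}
The linear part of an affine isometry of a Killing metric has only eigenvalues of modulus one.
\end{lemma}

\begin{proof}
Regard affine maps as linear maps of $\R^{d+1}$ which preserve the last coordinate. The affine isometries form a real algebraic group, which contains the semisimple part of each of its elements~\cite[Theorem~4.4]{Bo}. We may thus assume that the isometry is semisimple. The invariant hyperplane $\R^d\times\{0\}$ then has an invariant complement, so the isometry has a fixed point $x\in\R^d$. Its linear part is orthogonal for $g_x$.
\end{proof}

The next result identifies the diffusion matrices of area processes.

\begin{proposition}\label{structure}
Let $g$ be a Killing metric with $\sigma$ bounded and $\det g$ constant. Then $a=g^{-1}$ has the form~(\ref{matrix}) for an area form $\omega$.
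\end{proposition}

\begin{proof}
After a linear change of coordinates, $g_0=I$. As $\det g$ is constant, $a$ is a polynomial.

Fix $v$ and write $g_{sv}=I+sG+s^2R$. Positivity of $g$ gives $R\ge0$. By~(\ref{killing}) we have $v^\top Rv=0$, so $Rv=0$. Differentiating the constant $\log\det g_{sv}$ twice yields
\[
2\tr(a_{sv}R)=\tr\big((a_{sv}\,\partial_sg_{sv})^2\big)\le|v|^2\sup\sigma^2 .
\]
The positive semidefinite polynomial $R^{1/2}a_{sv}R^{1/2}$ is thus bounded in $s$, and so it is constant. If $\Pi$ is the orthogonal projection onto the range of $R$, this says that $\Pi a_{sv}\Pi=\Pi$. From $a_{sv}=I-sG+s^2(G^2-R)+O(s^3)$ we get
\[
\Pi G\Pi=0,\qquad R=\Pi G^2\Pi .
\]
For $w\in\ker R$ we have $|w|^2+s\,w^\top Gw\ge0$ for all $s$, whence $(I-\Pi)G(I-\Pi)=0$. The matrix $N_v=G\Pi$ therefore satisfies
\begin{equation}\label{factor}
N_v^2=0,\qquad N_vv=0,\qquad g_{sv}=(I+sN_v)^\top(I+sN_v).
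\end{equation}

Let $\Phi_s(x)=sv+(I-sN_v)x$. This is the flow of the vector field $U_v(x)=v-N_vx$. By~(\ref{factor}), $\Phi_s^*g$ equals $I$ at the origin, so by~(\ref{compare}) the family $(\Phi_s^*g)_{s\in\R}$ is bounded. It is polynomial in $s$, and hence constant. Thus $U_v$ belongs to the Lie algebra of the group of affine isometries.

If $x\mapsto w+Lx$ is in this Lie algebra, then $L$ has purely imaginary eigenvalues by Lemma~\ref{eigenvalues}. So $\tr L^2\le0$, with equality exactly when $L$ is nilpotent. The fields with nilpotent linear part therefore form the kernel of the semidefinite invariant form $\tr(LL')$, which is an ideal $\mathfrak u$. A field in $\mathfrak u$ that vanishes at the origin has an antisymmetric and nilpotent linear part, and so it is zero. Hence $U_v$ is the only field in $\mathfrak u$ with value $v$ at the origin. It follows that $v\mapsto N_v$ is linear.

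Polarising~(\ref{factor}) now gives $N_uv=-N_vu$ and $N_uN_v=-N_vN_u$. The Lie bracket of $U_u$ and $U_v$ is then the field $x\mapsto2(N_uv-N_uN_vx)$. It lies in $\mathfrak u$, so $N_{N_uv}=N_uN_v$. In other words, the product $uv:=N_uv$ is associative and anticommutative. Consequently
\[
uvw=-wuv=uwv=-uvw,
\]
and all triple products vanish. Thus $\omega(u,v)=-N_uv$ is an area form, and $a_x=(I+\omega_x)(I+\omega_x)^\top$ by~(\ref{factor}).
\end{proof}

A constant determinant can always be reached by passing to a limit. It is important that this can be done without losing a given second tensor.

\begin{proposition}\label{limit}
Let $g$ be a Killing metric with $\sigma\le K$, and let $\gamma\ne0$ be a Killing tensor with $0\le\gamma\le Cg$. Then there are affine maps $\Phi_n$ such that $\Phi_n^*(g,\gamma)\to(g',\gamma')$, where $g'$ is a Killing metric with $\sigma\le K$, $\det g'$ is constant, and $\gamma'\ne0$.
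\end{proposition}

\begin{proof}
An orbit $O$ of the affine group in the space of pairs of Killing tensors is semi-algebraic. Hence the closure of $\overline O\setminus O$ has smaller dimension than $O$, see~\cite[Section~2.8]{BCR}. This closure is invariant, so it is disjoint from $O$ and consists of orbits of smaller dimension. In particular $O$ is locally compact, and the orbit map from the affine group onto $O$ is open.

Let $\mathcal M$ consist of the pairs $(g',\gamma')$ in the closure of the orbit of $(g,\gamma)$ for which $g'_0$ is positive definite and $\gamma'\ne0$. By~(\ref{compare}), every such $g'$ is a Killing metric. The bounds $\sigma\le K$ and $0\le\gamma'\le Cg'$ persist, and $\mathcal M$ is invariant. Choose $(g',\gamma')\in\mathcal M$ whose orbit $O$ has the least dimension. After a translation, $\gamma'_0\ne0$.

Let $v$ satisfy $\gamma'_0(v,v)>0$. Choose affine maps $\Psi_n$ with $\Psi_n(0)=nv$ and $(\Psi_n^*g')_0=I$. By~(\ref{compare}), along a subsequence $\Psi_n^*(g',\gamma')$ converges to a pair $(g'',\gamma'')$ with $g''_0=I$. Both $g'(v,v)$ and $\gamma'(v,v)$ are constant on the line $\R v$. Therefore
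\[
\tr\gamma''_0\ge\frac{\gamma'_0(v,v)}{g'_0(v,v)}>0 .
\]
So the limit lies in $\mathcal M\cap\overline O$, and by minimality it lies in $O$.

Since the orbit map is open, there are affine maps $\widetilde\Psi_n$, converging to an invertible one, with $\widetilde\Psi_n^*g'=\Psi_n^*g'$ along the subsequence. Lemma~\ref{eigenvalues} applies to $\Psi_n\circ\widetilde\Psi_n^{-1}$. Writing $\det$ for the determinant of the linear part, we find that
\[
\det g'_{nv}=(\det\Psi_n)^{-2}=(\det\widetilde\Psi_n)^{-2}
\]
is bounded along the subsequence. The polynomial $\det g'$ is thus constant on $\R v$. This holds for an open set of vectors $v$, so $\det g'$ is constant.
\end{proof}

\begin{corollary}\label{liouville}
Let $g$ be a Killing metric for which $\sigma$ and $W$ are bounded.
\begin{description}
\item[(i)] If $\gamma\ge0$ is a Killing tensor with $\tr(a\gamma)=2W$, then $\gamma=0$.
\item[(ii)] If $\lambda\ge0$ and
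\begin{equation}\label{gap}
\lambda\int f^2\rho^{-1}dx\le\frac12\int a(\nabla f,\nabla f)\,\rho^{-1}dx\qquad\text{for all }f\in C_c^\infty(\R^d),
\end{equation}
then $\lambda=0$.
\end{description}
\end{corollary}

\begin{proof}
(i) The bound on $W$ gives $\gamma\le Cg$. If $\gamma\ne0$, the identity $\tr(a\gamma)=2W$ passes to the limit $(g',\gamma')$ of Proposition~\ref{limit}. There $W=0$, whereas $\gamma'\ge0$ and $\gamma'\ne0$. This is a contradiction.

(ii) Apply Proposition~\ref{limit} with $\gamma=g$. Inequality~(\ref{gap}) is affinely invariant and passes to the limit. By Proposition~\ref{structure} we may thus assume that $\rho$ is constant and $a$ is given by~(\ref{matrix}). Write $x=(y,z)$, where $z$ is the orthogonal projection of $x$ onto the span of the values of $\omega$. Take $f(x)=F(y/n,z/n^2)$ with $0\ne F\in C_c^\infty$. The matrix $\omega_x$ depends only on $y$, and $\omega_x^\top\nabla f$ involves only the $z$-derivatives of $f$. So the ratio of the two integrals in~(\ref{gap}) is $O(n^{-2})$.
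\end{proof}

\section{Quasi self-dual diffusions}

We return to the diffusion $X$. Short maturities show that $a^{-1}$ is a Killing metric and remove the drift.

\begin{lemma}\label{short}
Let $e^X$ be quasi self-dual of order $\alpha=2\beta$. Then $b=-a\beta$, the function $a(\beta,\beta)$ is constant, and $g=a^{-1}$ is a Killing metric. Moreover, for the diffusion with generator $\cL$ started at any $x$, the law at any time $t<T$ is symmetric about $x$.
\end{lemma}

\begin{proof}
Put $Q_tf(x)=E_x[e^{\beta\cdot(X_t-x)}f(X_t)]$. Let $h$ be odd, continuous and of compact support, and let $0<t<T$. By~(\ref{half}) with $\tau=T-t$ and the Markov property,
\begin{equation}\label{odd}
Q_t\big(h(\cdot-x)\big)(x)=0
\end{equation}
for almost every $x$ with respect to the law of $X_{T-t}$. This law has full support by ellipticity, and the left-hand side is continuous in $x$. So~(\ref{odd}) holds for every $x$.

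For $f\in C_c^\infty$, It\^o's formula gives $Q_tf=f+\int_0^tQ_s\mathcal Af\,ds$, where
\[
\mathcal A=\frac12\sum_{i,j}a^{ij}\partial_i\partial_j+(b+a\beta)\cdot\nabla+V,\qquad V=b\cdot\beta+\tfrac12a(\beta,\beta).
\]
Fix $x$ and $\xi$, and put $\ell(y)=\xi\cdot(y-x)$. Let $\chi$ be a smooth cut-off function which is even about $x$ and equals one near $x$. For $f=\chi\ell$ and $f=\chi\ell^3$, (\ref{odd}) gives $Q_s\mathcal Af(x)=0$ for $0\le s<T$. The case $f=\chi\ell$, $s=0$ shows that $b=-a\beta$. Hence $V=-\frac12a(\beta,\beta)$.

Near $x$ we now have $\mathcal Af=\psi\ell$, where $\psi=V$ in the first case and $\psi=3a(\xi,\xi)+V\ell^2$ in the second. Suppose that $a$ is differentiable at $x$, as it is almost everywhere. Then
\[
\mathcal Af(y)=\chi(y)\ell(y)\big(\psi(x)+\nabla\psi(x)\cdot(y-x)\big)+e(y),
\]
where $e$ is bounded, has compact support and is $o(|y-x|^2)$. For every $\varepsilon>0$, $|e|$ is dominated by a fixed cut-off function times $\varepsilon|y-x|^2+C_\varepsilon|y-x|^4$. So $Q_se(x)=o(s)$, and
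\[
0=\lim_{s\downarrow0}s^{-1}Q_s\mathcal Af(x)=a_x(\xi,\nabla\psi(x)).
\]
In the first case this says that $\nabla V(x)=0$. In the second, with $v=a_x\xi$, it says that $0=(\partial_va)_x(\xi,\xi)=-(\partial_vg)_x(v,v)$. As $V$ and $g$ are locally Lipschitz, $V$ is constant and $g$ satisfies~(\ref{killing}).

Finally, $\exp(\beta\cdot(X_t-x)-Vt)$ is the stochastic exponential of a martingale with deterministic quadratic variation. By Girsanov's theorem, $e^{-Vt}Q_t$ is the transition semigroup of $\cL$. The last claim now follows from~(\ref{odd}).
\end{proof}

In the next two results we assume the conclusions of Lemma~\ref{short} and work with the driftless diffusion. The growth bound in (A) gives $g_x\ge C^{-1}(1+|x|^2)^{-1}I$, so the metric $g$ is complete. By~(\ref{divergence}), $2\cL$ is the weighted Laplacian of $g$ for the measure $\rho^{-1}dx$. The diffusion thus has a smooth positive transition density $p_t(x,y)$ with respect to Lebesgue measure, and its semigroup is self-adjoint in $L^2(\rho^{-1}dx)$, see~\cite{Gr}. The kernel $k_t(x,y)=p_t(x,y)/\rho(x)$ is symmetric and satisfies
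\begin{equation}\label{ck}
k_{s+t}(x,y)=\int k_s(x,z)\,k_t(z,y)\,\rho(z)\,dz .
\end{equation}
By the spectral theorem, $k_t(x,y)$ is analytic in $t>0$, and $k_t(x,x)$ is non-increasing and log-convex in $t$. The symmetry of Lemma~\ref{short} therefore extends beyond the horizon:
\begin{equation}\label{even}
k_t(x,x+v)=k_t(x,x-v)\qquad\text{for all }t>0,\ x,v\in\R^d .
\end{equation}

\begin{lemma}\label{kernel}
The function $c(t)=k_t(x,x)$ does not depend on $x$, and $k_t\le c(t)$. For each $t>0$ there is a Killing tensor $\gamma^t\ge0$ with
\begin{equation}\label{trace}
\tfrac12\tr(a\gamma^t)=W-\frac{c'(t)}{c(t)} .
\end{equation}
Moreover, there is a constant $c_0$ such that
\begin{equation}\label{invariant}
12W=\sigma^2+\tfrac12\theta^2+c_0 .
\end{equation}
\end{lemma}

\begin{proof}
The function $F(z,v)=k_t(z-v/2,z+v/2)$ is even in $v$. So $F=F_0(z)+F_2(z,v)+O(|v|^4)$, locally uniformly in $z$, with $F_2$ quadratic in $v$. By~(\ref{even}) and the symmetry of $k_t$,
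\[
F(x+v/2,v)=F(x-v/2,v).
\]
The terms of first order in $v$ show that $F_0$ is a constant $c(t)$. Those of third order then give $v\cdot\nabla_zF_2(z,v)=0$. Thus $F_2(z,v)=-\frac12c(t)\gamma^t_z(v,v)$ for a Killing tensor $\gamma^t$, and
\[
k_t(x,x+v)=c(t)\big(1-\tfrac12\gamma^t_x(v,v)\big)+O(|v|^3).
\]
The Cauchy--Schwarz inequality in~(\ref{ck}) gives $k_t\le c(t)$, so $\gamma^t\ge0$. The function $(t,y)\mapsto\rho(y)k_t(x,y)=p_t(y,x)$ solves $\partial_tu=\cL u$. Evaluating this equation at $y=x$ gives~(\ref{trace}).

By~(\ref{divergence}), $\rho^{-1}\cL(\rho f)=\frac12\Delta_gf+Wf$, where $\Delta_g$ is the Laplace--Beltrami operator. So $k_t$ is the heat kernel of $\frac12\Delta_g+W$ with respect to the Riemannian volume $\rho\,dx$. Its classical expansion on the diagonal, which is local~\cite{Gi,Hs}, is
\[
k_t(x,x)=(2\pi t)^{-d/2}\Big(1+t\big(\tfrac1{12}\scal(x)+W(x)\big)+o(t)\Big),\qquad t\downarrow0 .
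\]
Hence $\scal+12W$ is constant, and~(\ref{invariant}) follows from~(\ref{curvature}).
\end{proof}

The main step combines these identities with the behaviour at long maturities.

\begin{proposition}\label{rigid}
The function $\sigma$ is bounded, and $\det g$ is constant.
\end{proposition}

\begin{proof}
\emph{Step 1: $\sigma$ is bounded.} Suppose not. We use a standard doubling argument, cf.~\cite{PQS}. For each $n$ there is a point $x_n$ with $\sigma(x_n)\ge n$ such that $\sigma\le2\sigma(x_n)$ on the $g$-ball of radius $n/\sigma(x_n)$ about $x_n$. Otherwise, by moving repeatedly to a point of the current ball where $\sigma$ has doubled, we would obtain a Cauchy sequence along which $\sigma\to\infty$. This is impossible as $g$ is complete.

Choose affine maps $\Phi_n$ with $\Phi_n(0)=x_n$ such that $g^{(n)}=\sigma(x_n)^2\,\Phi_n^*g$ equals $I$ at the origin, and put $\gamma^{(n)}=\Phi_n^*\gamma^1$. For $g^{(n)}$ we have $\sigma(0)=1$. We also have $\sigma\le2$ on $\{|x|<n\}$, because the segment from $0$ to $x$ has length $|x|$. The pair $(g^{(n)},\gamma^{(n)})$ satisfies~(\ref{trace}) and~(\ref{invariant}) with the constants $c'(1)/c(1)$ and $c_0$ divided by $\sigma(x_n)^2$. In particular $0\le\gamma^{(n)}\le Cg^{(n)}$ on $\{|x|<n\}$.

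By~(\ref{compare}), a subsequence converges to a pair consisting of a Killing metric and a Killing tensor $\gamma\ge0$, for which
\[
\sigma\le2,\qquad\sigma(0)=1,\qquad\tr(a\gamma)=2W=\tfrac16\big(\sigma^2+\tfrac12\theta^2\big).
\]
Then $\gamma_0\ne0$, in contradiction to Corollary~\ref{liouville}(i).

\emph{Step 2: $\cL\rho=0$.} By Step 1 and~(\ref{invariant}), $W$ is bounded. As $c$ is non-increasing and log-convex, $-c'(t)/c(t)$ decreases to a limit $\lambda\ge0$, and $c(t)\le c(1)e^{-\lambda(t-1)}$ for $t\ge1$. Let $f\in C_c^\infty$ satisfy $\int f^2\rho^{-1}dx=1$. The spectral theorem and Jensen's inequality give
\[
\exp\Big(-\frac t2\int a(\nabla f,\nabla f)\rho^{-1}dx\Big)\le\iint f(x)k_t(x,y)f(y)\,dx\,dy\le c(t)\Big(\int|f|\,dx\Big)^2 .
\]
Letting $t\to\infty$ we obtain~(\ref{gap}), so $\lambda=0$ by Corollary~\ref{liouville}(ii). By~(\ref{trace}), $0\le\gamma^t\le Cg$ for $t\ge1$. Along some sequence $t\to\infty$ these tensors therefore converge to a Killing tensor $\gamma\ge0$ with $\tr(a\gamma)=2W$. Corollary~\ref{liouville}(i) gives $\gamma=0$, and so $W=0$.

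\emph{Step 3: $\rho$ is constant.} Let $M$ be the diffusion with generator $\cL$ started at $0$. By Step 2, $\rho(M)$ is a positive local martingale, so
\begin{equation}\label{super}
E[\rho(M_t)]\le\rho(0).
\end{equation}
By~(\ref{even}) and Lemma~\ref{mixture}, $M_t$ has the law of $[M]_t^{1/2}\zeta$ for every $t$. A non-zero polynomial vanishes only on a null set. By compactness there is therefore an $\varepsilon>0$ such that
\begin{equation}\label{anti}
P\Big(|f(\zeta)|\ge\varepsilon\sup_{|z|\le1}|f(z)|\Big)\ge\frac12
\end{equation}
for all polynomials $f$ of degree at most $2d$.

The random ellipsoids $D_t=\{[M]_t^{1/2}z:|z|\le1\}$ increase to a convex neighbourhood $D$ of the origin. Apply~(\ref{anti}), conditionally on $[M]_t$, to the polynomial $z\mapsto\rho^2([M]_t^{1/2}z)$. Together with~(\ref{super}) this gives $E[\sup_{D_t}\rho]\le2\varepsilon^{-1/2}\rho(0)$. So the polynomial $\rho^2$ is almost surely bounded on $D$. Since $D$ contains a ball of fixed radius about each point of $\frac12D$, all partial derivatives of $\rho^2$, of every order, are then bounded on $\frac12D$.

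Suppose that $\rho$ is not constant. Then one of these derivatives is an affine function with a deterministic gradient $\xi\ne0$. With $q=a(\xi,\xi)$ we conclude that
\begin{equation}\label{finite}
\int_0^\infty q(M_t)\,dt=\sup_{v\in D}(\xi\cdot v)^2<\infty\qquad\text{a.s.}
\end{equation}
On the other hand, $q\rho^2$ is a positive polynomial of degree at most $2d$, by Cramer's rule. By~(\ref{anti}), $(q\rho^2)(M_t)\ge\varepsilon\,(q\rho^2)(0)$ with probability at least $\frac12$. By~(\ref{super}), $\rho(M_t)\le4\rho(0)$ with probability at least $\frac34$. So for $\delta=\varepsilon q(0)/16$,
\[
P\big(q(M_t)\ge\delta\big)\ge\tfrac14\qquad\text{for all }t .
\]
The variables $t^{-1}\int_0^t1_{\{q(M_s)\ge\delta\}}ds$ are thus bounded and have mean at least $\frac14$. By~(\ref{finite}) they tend to zero almost surely, a contradiction.
\end{proof}

We can now state and prove the classification.

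\begin{theorem}\label{main}
Let $X$ be a diffusion in $\R^d$ satisfying (A), and let $\alpha\in\R^d$. Then $S=e^X$ is quasi self-dual of order $\alpha$ if and only if
\[
X_t=X_0+Z_t+\omega(X_0,Z_t)+\int_0^t\omega(Z_s,dZ_s),
\]
where $\omega$ is an area form with $\alpha\cdot\omega=0$, and $Z$ is a Brownian motion with positive definite covariance matrix $\Sigma$ and drift $-\frac12\Sigma\alpha$. In particular, $X$ is conditionally symmetric if and only if it is an area process driven by a Brownian motion without drift.
\end{theorem}

\begin{proof}
Sufficiency is Proposition~\ref{sufficient}. Conversely, let $S$ be quasi self-dual of order $\alpha=2\beta$. By Lemma~\ref{short} and Propositions~\ref{rigid} and~\ref{structure}, $a$ has the form~(\ref{matrix}). The function
\[
a_x(\beta,\beta)=\big|\Sigma^{1/2}(\beta+\omega_x^\top\beta)\big|^2
\]
is constant, which forces $\omega_x^\top\beta=0$ for all $x$. Hence $\alpha\cdot\omega=0$ and $b(x)=-(I+\omega_x)\Sigma\beta$. As $(I+\omega_x)^{-1}=I-\omega_x$, the process $Z=\int(I-\omega_X)\,dX$ has quadratic covariation $\Sigma t$ and drift $-\Sigma\beta$. It is a Brownian motion by L\'evy's theorem, and $dX=dZ+\omega(X,dZ)$.
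\end{proof}

\begin{example}[Up to three assets]
If $\omega(u,v)\ne0$, then $u$, $v$ and $\omega(u,v)$ are linearly independent. So for $d\le2$ the only quasi self-dual diffusions satisfying (A) are geometric Brownian motions. For $d=3$, every conditionally symmetric one is an affine image of
\[
\Big(B^1,\ B^2,\ B^3+\mu\int(B^1dB^2-B^2dB^1)\Big),
\]
where $B$ is a standard Brownian motion and $\mu\ge0$. The third asset has the variance rate $1+\mu^2\big((B^1)^2+(B^2)^2\big)$. For $\mu>0$ this market is complete, has stochastic volatility, and satisfies put-call symmetry for every basket.
\end{example}

\section{Ocone martingales and self-dual portfolios}

A continuous local martingale $Y$ with $Y_0=0$ and $[Y]_\infty=\infty$ is an \emph{Ocone martingale} if its Dambis--Dubins--Schwarz Brownian motion is independent of $[Y]$. If $X$ is read as a vector of cumulative returns, the stochastic exponential $\mathcal E(\xi\cdot(X-X_0))$ is the value of the portfolio with constant weights $\xi$. A positive process is \emph{self-dual} if it satisfies~(\ref{qsd}) with $d=1$ and $\alpha=1$.

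\begin{corollary}
For a diffusion $X$ satisfying (A), the following are equivalent.
\begin{description}
\item[(i)] Every basket $Y^\xi=\xi\cdot(X-X_0)$ is conditionally symmetric.
\item[(ii)] Every portfolio $\mathcal E(Y^\xi)$ is self-dual.
\item[(iii)] $X$ is an area process driven by a Brownian motion without drift.
\end{description}
In this case $Y^\xi$ is an Ocone martingale for every $\xi\ne0$. However, $X-X_0$ and $X_0-X$ have the same law as processes only if $\omega=0$.
\end{corollary}

\begin{proof}
The equivalence of (i) and (iii) is Theorem~\ref{main}. A self-dual process is a martingale, and a positive continuous martingale is self-dual if and only if its stochastic logarithm is conditionally symmetric, see~\cite[Theorem~3.1]{T} and~\cite[Section~3]{RS}. So (ii) implies (i), and the converse holds once we know that $\mathcal E(Y^\xi)$ is a martingale.

Assume (iii). After a linear change of coordinates, $\Sigma=I$. Let $\Omega$ be the antisymmetric matrix with $\xi\cdot\omega(x,v)=\Omega x\cdot v$, and let $\eta=\xi+\Omega X_0$. Then $Y^\xi=\int(\eta+\Omega Z)\cdot dZ$. Decompose $\R^d$ orthogonally into $\ker\Omega$ and planes on which $\Omega=\mu_jJ$, where $J$ is a rotation by a right angle and $\mu_j>0$. In the $j$th plane, $\eta+\Omega Z=\mu_jJ\widetilde Z^j$ for a planar Brownian motion $\widetilde Z^j$. Put $r^j=|\widetilde Z^j|$. The radial and angular driving Brownian motions of $\widetilde Z^j$ are independent, and the former determines $r^j$. Hence
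\[
Y^\xi=\eta_0\cdot Z+\sum_j\mu_j\int r^j\,dB^j,
\]
where $\eta_0$ is the component of $\eta$ in $\ker\Omega$, the $B^j$ are Brownian motions, and the processes $\eta_0\cdot Z$, $r^j$, $B^j$ are all independent. Given the $r^j$, the process $Y^\xi$ is thus a Gaussian martingale with variance
\[
[Y^\xi]_t=|\eta_0|^2t+\sum_j\mu_j^2\int_0^t(r^j_s)^2ds .
\]
This tends to infinity if $\xi\ne0$, so $Y^\xi$ is an Ocone martingale. The same conditioning gives $E[\mathcal E(Y^\xi)_t]=1$, and (ii) follows.

If $X-X_0$ and $X_0-X$ have the same law, then $a(X_0+y)=a(X_0-y)$ for all $y$. Since $I+\omega_{X_0\pm y}=(I+\omega_{X_0})(I\pm\omega_y)$, this makes the nilpotent matrix $\omega_y$ antisymmetric. Hence $\omega=0$.
\end{proof}

In one dimension the PRP alone yields the Gaussian conclusion of~\cite{RS}. In higher dimensions it cannot replace the assumption that $X$ is a diffusion.

\begin{example}
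Let $B$ be a planar Brownian motion and $u=JB_1$. Put $M_t=B_t$ for $t\le1$ and
\[
M_t=B_1+(I+uu^\top)^{1/2}(B_t-B_1)\qquad\text{for }t>1 .
\]
Then $M$ generates the filtration of $B$, has the PRP and is not Gaussian. Given $\cF_1$, the basket $\xi\cdot M$ continues as a Brownian motion with variance rate $|\xi|^2+(\xi\cdot JB_1)^2$. Since $\xi\cdot B$ and $\xi\cdot JB$ are independent, every basket is conditionally symmetric. Yet in dimension two all area processes are Gaussian.
\end{example}

Theorem~\ref{main} should be compared with the one-dimensional argument of~\cite{RS}, which identifies two martingale measures and concludes that the quadratic variation is deterministic. With several assets, symmetry only makes the variance of each basket orthogonal to that same basket. This leaves room for a volatility driven by the other assets, and short maturities reduce that freedom to the finite-dimensional family of Killing metrics. In our proof it is the long maturities which then single out the L\'evy areas.

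In economic terms, a time-homogeneous elliptic local volatility model supports the put-call symmetry hedge for all basket barriers exactly when its smiles come from L\'evy areas. Degenerate and time-dependent diffusion matrices are not covered by our result.

\end{document}
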